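\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\msupp}{\operatorname{MinSupp}}

\begin{document}
\title{Optimal random bases for coprime linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Duyan, Halasi and Podoski proved that almost all $11$-tuples of
  vectors are bases for a coprime primitive linear group
  $G\leq GL(V)$. We replace $11$ by $3$, which is optimal, and for
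  every $c\geq 1$ we determine up to $o(1)$ the probability that a
  random $c$-tuple is a base. A single random vector is almost surely
  a base, unless $G$ is a one-dimensional semilinear group or $V$ is a
  sum of at most two deleted permutation modules for a normal
  alternating subgroup. We also remove the primitivity assumption: for
  all $n,c\geq 2$ and all $q$, we find up to a constant factor the
  largest probability with which a random $c$-tuple fails to be a base
  for a coprime subgroup of $GL(n,q)$.
\end{abstract}
\maketitle

\section{Introduction}
A tuple of points is a \emph{base} for a permutation group $G$ if only
the identity fixes all of its entries, and $b(G)$ denotes the least
length of a base. For many groups short bases not only exist, but can
be found by choosing points at random. M.~W.~Liebeck and A.~Shalev
\cite{LS99} showed this for the non-standard primitive actions of
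almost simple groups, and T.~C.~Burness, M.~W.~Liebeck and A.~Shalev
\cite{BLS} proved that six random points suffice there.

Let $V$ be a finite vector space and let $G\leq GL(V)$ be
\emph{coprime}, that is, $(|G|,|V|)=1$. D.~Gluck and K.~Magaard
\cite{GM} bounded $b(G)$ by an absolute constant, and Z.~Halasi and
K.~Podoski \cite{HP} obtained the sharp bound $b(G)\leq 2$. The
existence of a base of length one, that is, of a regular orbit, was
studied in connection with the $k(GV)$-problem. For groups that are
close to quasisimple, the deleted permutation modules emerged there as
the main exceptions (see \cite{Liebeck,Goodwin,KP}).

L.~Pyber asked whether a bounded number of random vectors form a base
for a coprime group with probability tending to $1$ as $|V|\to\infty$.
H.~Duyan, Z.~Halasi and K.~Podoski \cite{DHP} observed that this fails
in general. They proved that $11$ vectors suffice if $G$ is
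\emph{primitive}, meaning that it is irreducible and permutes the
summands of no proper direct decomposition of $V$. We know of no later
improvement of this number. Our first result gives its true value.

\begin{thm}\label{thm:three}
  Let $G\leq GL(V)$ be a coprime primitive linear group. As
  $|V|\to\infty$, a random triple of vectors is a base for $G$ with
  probability at least
  \[
  1-\Big(\frac12+o(1)\Big)\frac{\log\log|V|}{\log|V|},
  \]
  and a random pair is a base with probability at least
  $e^{-1/2}-o(1)$. Both bounds are attained by $S_{p-1}$ acting on its
  deleted permutation module over $\FF p$. In particular, almost all
  triples are bases, and the same is not true for pairs.
\end{thm}

From now on $V$ has dimension $n$ over a field $\FF q$ of
characteristic $p$. As in \cite{DHP}, we write $Pb(c,G,V)$ for the
proportion of the elements of $V^c$ that are bases for $G$. For $p>m$,
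the deleted permutation module $D$ of $S_m$ consists of the vectors in
$\FF q^m$ with coordinate sum zero. We say that a coprime group $G$ has
\emph{alternating type $(m,u)$} if it has a normal subgroup
$L\simeq A_m$, $m\geq 7$, such that $V$ is a direct sum of $u<m-1$
copies of $D$ as an $\FF qL$-module. In this case $V=D\otimes U$ with
$\dim U=u$. We let $S_m$ act on the first factor and put
$M=G\cap S_m$, so that $M$ is $A_m$ or $S_m$. Our main theorem covers
all values of $c$.

\begin{thm}\label{thm:main}
  There are absolute constants $C$ and $n_0$ such that the following
  hold for every coprime primitive linear group $1\neq G\leq GL(V)$
  and every $c\geq 1$.
  \begin{enumerate}
  \item If $G\leq \Gamma L(1,q^n)$, then
    \[
    Pb(c,G,V)=\sum_B\mu(|B|)\frac{|V|^{c/|B|}-1}{|V|^c}
    \geq 1-\frac{C}{|V|^{(c-1)/2}},
    \]
    where $\mu$ is the M\"obius function and $B$ runs over the
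    subgroups of $G$ meeting $GL(1,q^n)$ trivially.
  \item If $n<n_0$ and $G$ is not as in \textup{(1)}, then
    $Pb(c,G,V)\geq 1-Cq^{-c}$.
  \item If $n\geq n_0$ and $G$ has alternating type $(m,u)$, then
    \[
    0\leq Pb(c,M,V)-Pb(c,G,V)\leq \Big(\frac{m}{eq^c}\Big)^{m/3}.
    \]
    Here $q>m$ and, with $N=q^{cu}$,
    \begin{align*}
      Pb(c,S_m,V)&=\prod_{i=1}^{m-1}\Big(1-\frac iN\Big),\\
      Pb(c,A_m,V)&=\Big(1+\frac{(m-1)(m-2)}{2N}\Big)
      \prod_{i=1}^{m-2}\Big(1-\frac iN\Big).
    \end{align*}
  \item In all other cases
    \[
    Pb(c,G,V)\geq 1-\frac{n^C}{q^{c\sqrt n}}.
    \]
  \end{enumerate}
\end{thm}

The exponent $c\sqrt n$ in (4) is best possible (Remark
\ref{rem:sharp}). The corresponding bound in \cite[Theorem 1.2]{DHP} is
$1-3q^{-(c/2-5)\sqrt n}$, for $c\geq 11$. Theorem \ref{thm:main}
identifies the groups for which one or two random vectors are not
enough.

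\begin{cor}\label{cor:limit}
  As $|V|\to\infty$, we have $Pb(c,G,V)=1-o(1)$ uniformly for all
  $c\geq 1$ and all coprime primitive groups $G\leq GL(V)$, except in
  the following cases.
  \begin{enumerate}
  \item $c=1$ and $G\leq\Gamma L(1,q^n)$.
  \item $G$ has alternating type $(m,u)$ with $cu\leq 2$. Then, with
    $\lambda=m^2/(2q^{cu})$,
    \[
    Pb(c,G,V)=
    \begin{cases}
      e^{-\lambda}+o(1)&\text{if }M=S_m,\\
      (1+\lambda)e^{-\lambda}+o(1)&\text{if }M=A_m.
    \end{cases}
    \]
  \end{enumerate}
\end{cor}

The argument in \cite{DHP} compares $|G|$ with $\msupp(G)$, the least
codimension of the fixed space of a non-identity element. We count
instead the elements of each codimension, and show that at most
$|G|^{O(s/n)}$ of them have codimension at most $s$. This does not need
coprimality, and it yields a probabilistic counterpart of the bound
$b(G)\leq 18\log|G|/\log|V|+O(1)$ that Liebeck and Shalev \cite{LS02}
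proved for primitive linear groups.

\begin{thm}\label{thm:noncoprime}
  There is an absolute constant $C$ such that for every primitive
  linear group $1\neq G\leq GL(V)$, coprime or not, and every $c\geq1$,
  \[
  q^{-c\cdot\msupp(G)}\leq 1-Pb(c,G,V)\leq q^{-(c-C\rho)\msupp(G)},
  \quad\text{where }\rho=\frac{\log|G|}{\log|V|}.
  \]
\end{thm}

Finally, we return to Pyber's question for arbitrary coprime groups. Put
\[
\Phi(n,q,c)=
\begin{cases}
  n\min(n,p)\,q^{1-c}&\text{if $q$ is odd},\\
  nq^{-c}&\text{if $q>2$ is even},\\
  n4^{-c}&\text{if }q=2.
\end{cases}
\]

\begin{thm}\label{thm:all}
  There is an absolute constant $C$ such that for all $n,c\geq 2$ and
  all prime powers $q$,
  \[
  1-C\,\Phi(n,q,c)\leq\min_G Pb(c,G,\FF q^n)\leq e^{-\Phi(n,q,c)/18},
  \]
  where $G$ runs over all coprime subgroups of $GL(n,q)$.
\end{thm}

\begin{rem}\leavevmode
  \begin{enumerate}
  \item By Theorem \ref{thm:all}, if $c\geq\log_qn+2+j$ with $j\geq0$,
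    then $c$ random vectors form a base for any given coprime group
    with probability at least $1-Cq^{-j}$. Moreover, along a sequence
    of spaces with $|V|\to\infty$, Pyber's question has a positive
    answer exactly when $\log n/\log q$ is bounded.
  \item Our proofs depend on the classification of finite simple
    groups, but on no computer calculation. Unlike the constants in
    \cite{DHP}, our constants $C$ and $n_0$ are not explicit.
  \item Throughout, constants implied by $O(\cdot)$ are absolute, and
    ``large'' means larger than an absolute constant. We often use that
    $|G|\leq|V|^2$ for coprime $G$. This is due to P.~P.~P\'alfy and
    L.~Pyber \cite{PP}, and it also follows from $b(G)\leq 2$.
  \end{enumerate}
\end{rem}

\section{Estimates for $Pb(c,G,V)$ by means of supports}
We keep the terminology of \cite{DHP}.

\begin{defin}
  For an element or a subgroup $X$ of $GL(V)$, let $\Fix(X)$ be its
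  space of fixed vectors. The \emph{support} of $g\in GL(V)$ is
  $\supp(g)=n-\dim_{\FF q}\Fix(g)$, and
  $\msupp(G)=\min_{1\neq g\in G}\supp(g)$.
\end{defin}

Support is invariant under conjugation and inversion, and
$\supp(gh)\leq\supp(g)+\supp(h)$. Hence $\supp([g,h])\leq 2\supp(g)$,
as noted in \cite[Lemma 4.2]{DHP}. A random $c$-tuple is fixed by $g$
with probability $q^{-c\cdot\supp(g)}$, so
\begin{equation}\label{eq:union}
  q^{-c\cdot\msupp(G)}\leq 1-Pb(c,G,V)\leq
  \sum_{1\neq g\in G}q^{-c\cdot\supp(g)}.
\end{equation}
Sums of this kind will be handled by the next lemma.

\begin{lem}\label{lem:tail}
  Let $w$ be a positive function on a finite set $X$, and suppose that
  $1+|\{x\in X\mid w(x)\leq s\}|\leq q^{\beta s}$ for all $s>0$. If
  $c\geq 2\beta$, then for every $s_0$,
  \[
  \sum_{w(x)\geq s_0}q^{-c\,w(x)}\leq q^{-(c-2\beta)s_0}.
  \]
\end{lem}
\begin{proof}
  List $X$ as $x_1,x_2,\ldots$ with $w(x_1)\leq w(x_2)\leq\cdots$. Then
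  $j+1\leq q^{\beta w(x_j)}$. So if $w(x_j)\geq s_0$, then
  $q^{-c\,w(x_j)}\leq (j+1)^{-2}q^{-(c-2\beta)s_0}$. Now use
  $\sum_{j\geq1}(j+1)^{-2}<1$.
\end{proof}

When $c$ is small, scalars and field automorphisms need more care than
\eqref{eq:union} gives them.

\begin{defin}\label{def:nu}
  Let $K\subseteq\End(V)$ be a field that contains $\FF q$ and is
  normalised by $G$. Put
  \[
  Q=|K|=q^k,\qquad d=\dim_KV=n/k,\qquad H=C_G(K),\qquad Z=G\cap K.
  \]
  Thus $G\leq\Gamma L(d,Q)$, and $G/H$ embeds in $\Gal(K/\FF q)$. For
  $g\in H$ let
  \[
  \nu(g)=\min_{\alpha\in K^\times}\supp(\alpha g).
  \]
\end{defin}

The function $\nu$ is constant on the cosets of $Z$ and is at least $1$
outside $Z$. It is invariant under conjugation, and for $g,h\in H$ we
have
\begin{equation}\label{eq:nu}
  \nu(gh)\leq\nu(g)+\nu(h),\qquad
  \nu([g,h])\leq\supp([g,h])\leq 2\min(\nu(g),\nu(h)).
\end{equation}

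\begin{lem}\label{lem:semilinear}
  In the setting of Definition \ref{def:nu},
  \[
  1-Pb(c,G,V)\leq |V|^{-c}+d\sum_{1\neq gZ\in H/Z}q^{-c\,\nu(g)}
  +2|H:Z|\sum_rQ^{-(cd-1)(1-1/r)},
  \]
  where $r$ runs over the prime divisors of $|G:H|$. If $cd\geq 2$,
  then the sum over $r$ is $O(Q^{-(cd-1)/2})$.
\end{lem}
\begin{proof}
  The first term accounts for the zero tuple. No other tuple is fixed
  by a non-identity element of $Z$. A coset $gZ\neq Z$ in $H$ has at
  most $d$ elements with a non-zero fixed vector, because $g$ has at
  most $d$ eigenvalues in $K$. This gives the second term.

  Any remaining tuple that is not a base is fixed by a subgroup of
  prime order $r$ meeting $H$ trivially. For each $r$, choose
  $\varphi\in\Gal(K/\FF q)$ of order $r$. The subgroup then has a
  generator $g$ inducing $\varphi$, and $|\Fix(g)|=|V|^{1/r}$ by Galois
  descent. The elements of $G$ inducing $\varphi$ form $|H:Z|$ cosets
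  of $Z$. For $z\in Z$, the element $(zg)^r$ is the norm of $z$ to the
  fixed field of $\varphi$. So each of these cosets contains at most
  $(Q-1)/(Q^{1/r}-1)\leq 2Q^{1-1/r}$ elements of order $r$. Each such
  element fixes a random tuple with probability $Q^{-cd(1-1/r)}$, which
  gives the third term.

  Finally, there are at most $\log_2Q$ primes $r$, and if $cd\geq 2$,
  then each $r\geq3$ contributes at most $Q^{-(cd-1)/2}Q^{-1/6}$.
\end{proof}

\section{Counting elements of small support in primitive linear groups}
\label{sec:count}
In this section $G\leq GL(V)$ is primitive, but need not be coprime. By
Clifford's theorem, $V$ is a homogeneous module for every normal
subgroup of $G$.

Let $Z$ be a maximal Abelian normal subgroup of $G$. By homogeneity, the
algebra $K=\FF q[Z]\subseteq\End(V)$ is a field, and $Z=G\cap K$ by
maximality. We use the notation of Definition \ref{def:nu} for this
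field. Since $H=C_G(Z)$, maximality also shows that every Abelian normal
subgroup of $G$ contained in $H$ lies in $Z$.

Let $F$ be the Fitting subgroup of $H$, let $L_1,\ldots,L_t$ be the
components of $H$, and put $E=L_1\cdots L_t$ and $S_i=L_i/Z(L_i)$. We
will use that every finite simple group is generated by two elements
\cite{AG}. The following structural facts are standard.

\begin{lem}\label{lem:structure}\leavevmode
  \begin{enumerate}
  \item $F'\leq Z=Z(F)=C_H(FE)$, and $Z(L_i)\leq Z$. In particular,
    $\nu$ is well defined on each $S_i$.
  \item $V$ is a homogeneous $\FF qL_i$-module, and $\Fix(L_i)=0$.
  \item If $x_1,\ldots,x_j$ generate $S_i$, then
    $\nu(x_1)+\cdots+\nu(x_j)\geq n$.
  \item $\prod_i|S_i|\leq|H:Z|\leq d^{\,8\log_2d}\;t!\prod_i|S_i|^2$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The groups $Z(F)$, $Z(E)$ and $C_H(FE)=Z(FE)$ are Abelian and normal
  in $G$, so they lie in $Z$. If $F$ had class $\kappa\geq 3$, then
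  $\gamma_{\kappa-1}(F)$ would be Abelian, hence contained in $Z$,
  giving $\gamma_\kappa(F)=1$. This proves (1).

  Part (2) holds because $V$ is homogeneous for $E$, we have
  $E=L_iC_E(L_i)$, and $L_i$ acts faithfully. If the sum in (3) were
  less than $n$, then preimages of $x_1,\ldots,x_j$ in $L_i$ would have
  a common eigenvector over $K$. The perfect group $L_i$ would
  stabilise its $K$-span, and so act trivially on it, contrary to (2).

  The lower bound in (4) holds since $\prod_i|S_i|=|EZ:Z|$. By (1),
  representatives of the cosets of $Z$ in $F$ are eigenvectors for the
  conjugation action of $F$ on $\End_K(V)$, and they afford distinct
  characters. Hence $f=|F:Z|\leq d^2$, and $F/Z$ is generated by at
  most $2\log_2d$ elements. Let $x\in F$. Every conjugate of $x$ under
  $H$ has the same $f$-th power as $x$, because $x^f\in Z$. As $Z$ is
  cyclic, each coset of $Z$ contains at most $f$ such conjugates, so
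  there are at most $d^4$ in all. Thus $|H:C_H(F)|\leq d^{\,8\log_2d}$.
  Also, $H/C_H(E)$ embeds in $\Aut(S_1\times\cdots\times S_t)$, which
  has order at most $t!\prod_i|S_i|^2$. Since $C_H(F)\cap C_H(E)=Z$,
  part (4) follows.
\end{proof}

\begin{lem}\label{lem:small}
  Every $g\in G\setminus H$ has $\supp(g)\geq n/2$. Every $g\in H$ with
  $\nu(g)<n/8$ centralises $F$ and normalises each $L_i$.
\end{lem}
\begin{proof}
  Non-identity elements of $Z$ have support $n$. If $g\notin H$, then
  $[g,z]$ is such an element for some $z\in Z$, which proves the first
  claim. In the same way, every $1\neq y\in F$ has $\supp(y)\geq n/2$,
  since either $y\in Z$ or $1\neq[y,x]\in Z$ for some $x\in F$. If
  $g\in H$ and $\nu(g)<n/8$, then \eqref{eq:nu} now gives $[g,F]=1$.

  Suppose that $L^g\neq L$ for a component $L$. Choose $a,b$ generating
  $L$ modulo its centre, and let $Y=\langle[g,a],[g,b]\rangle$. We have
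  $[g,a]=(a^{-1})^ga$, where $(a^{-1})^g$ centralises $L$, and
  similarly for $b$. So $Y$ induces on $L$ the full group of inner
  automorphisms. For $x\in L\setminus Z(L)$ it follows that
  \[
  L=[x,L]=[x,Y]\leq\langle Y,Y^x\rangle.
  \]
  The last group is generated by four elements of support at most
  $2\nu(g)<n/4$. Hence $\Fix(L)\neq0$, a contradiction.
\end{proof}

Bounding supports from below by writing a group in terms of few
conjugates of an element is a well-known device; see, for example,
R.~M.~Guralnick and J.~Saxl \cite{GS}. We apply it to a whole normal
subset at once, using the following theorem of Liebeck and Shalev
\cite[Theorem 1.1]{LS01}.

\begin{thm}\label{thm:LS}
  There is an absolute constant $c_0>0$ with the following property. If
  $X$ is a union of conjugacy classes of a finite non-Abelian simple
  group $S$ and $|X|>1$, then $X^j=S$ for every integer
  $j\geq c_0\log|S|/\log|X|$.
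\end{thm}

We put $C_1=8(c_0+1)$.

\begin{lem}\label{lem:component}
  Let $L$ be a component of $H$, let $S=L/Z(L)$ and let $s\geq0$. The
  elements $g\in N_H(L)$ with $\nu(g)\leq s$ induce at most
  $|S|^{C_1s/n}$ automorphisms of $S$.
\end{lem}
\begin{proof}
  Let $X_s=\{x\in S\mid\nu(x)\leq s\}$, and let $S=\langle a,b\rangle$.
  By Lemma \ref{lem:structure}(3), we may assume that
  $\nu(a)\geq n/2$. If $|X_s|>1$, then Theorem \ref{thm:LS} expresses
  $a$ as a product of $j\leq(c_0+1)\log|S|/\log|X_s|$ elements of
  $X_s$, and so $n/2\leq js$. Therefore, in all cases,
  \[
  |X_s|\leq|S|^{2(c_0+1)s/n}.
  \]
  The automorphism induced by $g$ is determined by the pair
  $(a^{-1}a^g,b^{-1}b^g)$. If $\nu(g)\leq s$, then this pair lies in
  $X_{2s}\times X_{2s}$ by \eqref{eq:nu}.
\end{proof}

\begin{thm}\label{thm:count}
  For every $s\geq0$ we have
  \begin{align*}
    |\{gZ\in H/Z\mid\nu(g)\leq s\}|&\leq|H:Z|^{C_1s/n},\\
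    |\{g\in G\mid\supp(g)\leq s\}|&\leq|G|^{C_1s/n}.
  \end{align*}
\end{thm}
\begin{proof}
  As $C_1\geq8$, we may assume that $s<n/8$. An element $g\in H$ with
  $\nu(g)\leq s$ centralises $F$ and normalises every component. An
  automorphism of a quasisimple group is determined by its action on
  the simple quotient. Since $C_H(FE)=Z$, the coset $gZ$ is therefore
  determined by the automorphisms that $g$ induces on
  $S_1,\ldots,S_t$. The first inequality now follows from Lemmas
  \ref{lem:component} and \ref{lem:structure}(4).

  An element of $G$ with support at most $s$ lies in $H$, and a coset
  of $Z$ in $H$ contains at most one element of support less than
  $n/2$. So the second inequality follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncoprime}]
  By Theorem \ref{thm:count}, Lemma \ref{lem:tail} applies to the
  function $\supp$ on $G\setminus\{1\}$ with $\beta=C_1\rho$. Together
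  with \eqref{eq:union}, this proves the theorem with $C=2C_1$ when
  $c\geq 2C_1\rho$. For smaller $c$ the upper bound is trivial.
\end{proof}

\section{Bounds for orders and for supports of coprime primitive groups}
We keep the notation of Section \ref{sec:count}, and assume now that $G$
is coprime. The next lemma collects what we need about character
degrees. Part (1) is a consequence of the bounds of V.~Landazuri and
G.~M.~Seitz \cite{LaSe}. Part (2) follows from the results of R.~Rasala
\cite{Rasala} on $S_m$, together with the lower bound
$2^{\lfloor(m-2)/2\rfloor}$ for the degrees of the faithful irreducible
characters of $2.A_m$ (see \cite{KT}).

\begin{lem}\label{lem:degrees}
  Let $\chi$ be a non-trivial irreducible complex character of a
  quasisimple group $L$, and let $S=L/Z(L)$.
  \begin{enumerate}
  \item If $S$ is not alternating, then $\log|S|=O(\log^2\chi(1))$.
  \item If $S\simeq A_m$ with $m$ large and $\chi(1)<m^2$, then $\chi$
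    is inflated from the character of $A_m$ labelled by $(m-1,1)$,
    $(m-2,2)$ or $(m-2,1,1)$.
  \end{enumerate}
\end{lem}

The three characters in (2) have degrees $m-1$, $m(m-3)/2$ and
$(m-1)(m-2)/2$. Their values on a $3$-cycle $\tau$ are $m-4$,
$(m-3)(m-6)/2$ and $(m-4)(m-5)/2$. For $p>m$ the corresponding modules
can be realised over $\FF p$. On these modules $\tau$ has support
$\frac23(\chi(1)-\chi(\tau))$, that is, $2$, $2(m-3)$ and $2(m-3)$,
respectively.

An irreducible $E$-submodule of $V\otimes_K\overline K$ has the form
$W_1\otimes\cdots\otimes W_t$, where $W_i$ is an irreducible
$L_i$-module. By Lemma \ref{lem:structure}(2) each $W_i$ is non-trivial,
and by coprimality its Brauer character is an ordinary irreducible
character. Writing $d_i=\dim W_i$, we have
\begin{equation}\label{eq:dims}
  d_i\geq2,\qquad d_1\cdots d_t\leq d,\qquad t\leq\log_2d.
\end{equation}
Let $I$ be the set of indices for which $S_i$ is an alternating group,
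say $S_i\simeq A_{m_i}$. Lemmas \ref{lem:structure}(4) and
\ref{lem:degrees} give
\begin{equation}\label{eq:order}
  \log|H:Z|=O\Big(\log^2d+\sum_{i\in I}m_i\log m_i\Big),
  \qquad m_i=O(d_i).
\end{equation}
In particular, $|H:Z|$ is bounded in terms of $d$.

\begin{lem}\label{lem:threecycle}
  Suppose that $n$ is large and that $G$ is not of alternating type.
  Then for every $i\in I$ we have $m_i\leq2\sqrt n$, and
  $\nu(\tau)\geq2\sqrt n$ for every $3$-cycle $\tau\in S_i$.
\end{lem}
\begin{proof}
  Write $m=m_i$. The $3$-cycles of $A_m$ are conjugate, and
  $\lfloor m/2\rfloor$ of them generate $A_m$. So $\nu(\tau)\geq2n/m$
  by Lemma \ref{lem:structure}(3), which settles the case
  $m\leq\sqrt n$.

  Let $m>\sqrt n$. Then $m$ is large and $d_i<m^2$. By Lemmas
  \ref{lem:degrees}(2) and \ref{lem:structure}(2), $L_i\simeq A_m$ and
  $V$ is a sum of $u$ copies of one of the three modules above, for
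  some $u$.

  Suppose that this module is $D$. If $u<m-1$, then $n<(m-1)^2$, and
  \eqref{eq:dims} shows that no other component is isomorphic to
  $L_i$. Then $L_i$ is normal in $G$, and $G$ has alternating type. So
  $u\geq m-1$, whence $m\leq\sqrt n+1$ and $\supp(\tau)=2u\geq2\sqrt n$.

  For the other two modules we have $m^2/4\leq n\leq u^2(m-3)^2$. Hence
  $m\leq2\sqrt n$ and $\supp(\tau)=2u(m-3)\geq2\sqrt n$. In all three
  cases $\supp(\tau)<n/2$, so $\nu(\tau)=\supp(\tau)$.
\end{proof}

\begin{thm}\label{thm:generic}
  Suppose that $n$ is large and that $G$ is not of alternating type.
  Then $\log|H:Z|=O(\sqrt n\log n)$, and $\nu(g)\geq\sqrt n$ for all
  $g\in H\setminus Z$.
\end{thm}
\begin{proof}
  By \eqref{eq:dims}, at most two of the $d_i$ exceed $n^{1/3}$. With
  Lemma \ref{lem:threecycle} this gives
  $\sum_{i\in I}m_i\leq4\sqrt n+O(n^{1/3}\log n)$, so the first claim
  follows from \eqref{eq:order}.

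  Suppose that $g\in H\setminus Z$ and $\nu(g)<\sqrt n$. By Lemmas
  \ref{lem:small} and \ref{lem:structure}(1), $g$ induces a non-trivial
  automorphism $\sigma$ of some $S=S_i$. Applying Lemma
  \ref{lem:component} to the conjugates of $g$ under $L_i$, we get
  \begin{equation}\label{eq:class}
    2\leq|\sigma^S|\leq|S|^{C_1/\sqrt n}.
  \end{equation}
  Thus $\log|S|\geq(\log 2)\sqrt n/C_1$. By Lemma \ref{lem:degrees}(1),
  $S\simeq A_m$ with $m$ large, and we may regard $\sigma$ as a
  permutation of $m$ points.

  Let $\sigma$ have $a_j$ cycles of length $j$. If $a_1\leq1$, then its
  centraliser in the symmetric group has order
  $\prod_jj^{a_j}a_j!\leq\prod_{j\geq2}(ja_j)^{a_j}\leq m^{m/2}$. Then
  $|\sigma^S|\geq m!/(2m^{m/2})>|S|^{1/3}$, contrary to
  \eqref{eq:class}. So $\sigma$ fixes two points $a,a'$ and moves a
  point $b$. The commutator of $\sigma$ with $(a\,a'\,b)$ is a
  $3$-cycle $\tau$, and $\nu(\tau)\leq2\nu(g)<2\sqrt n$. This
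  contradicts Lemma \ref{lem:threecycle}.
\end{proof}

It remains to treat the groups of alternating type. The reduction of the
case $G=S_m$ to the birthday problem is from \cite[Theorem 3.9]{DHP}.
The main work lies in controlling the elements outside $M$.

\begin{thm}\label{thm:alt}
  Let $G$ be a coprime primitive group of alternating type $(m,u)$,
  with $m$ large. Then the conclusions of Theorem \ref{thm:main}(3)
  hold. Moreover, $|G|\leq q^{m+2u}$.
\end{thm}
\begin{proof}
  Coprimality gives $q\geq p>m$. So $U^m\simeq V\oplus U$, where $S_m$
  permutes the $m$ coordinates on the left and acts trivially on the
  last summand. Hence $Pb(c,M,V)=Pb(c,M,U^m)$. A random $c$-tuple in
  $U^m$ amounts to $m$ independent random points of $U^c$, a set of
  size $N$. It is a base for $S_m$ exactly when the points are
  distinct, and for $A_m$ exactly when at most one pair of them
  coincides. Counting these configurations gives the two formulae.

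  Since $D$ is absolutely irreducible for $A_m$ and $\Aut(A_m)=S_m$, we
  have $G\leq S_m\times GL(U)$. The projection $R$ of $G$ to $GL(U)$ is
  coprime, so $|R|\leq q^{2u}$ and $|G|\leq m!\,q^{2u}\leq q^{m+2u}$.

  A base for $M$ that is not a base for $G$ is fixed by an element
  $g=\sigma\otimes h\in G$ of prime order with $h\neq1$. So it is
  enough to show that
  \[
  \Sigma:=\sum_gq^{-c\cdot\supp(g)}\leq\theta^{m/3},
  \qquad\text{where }T=q^c,\quad\theta=\frac m{eT}<\frac1e,
  \]
  and the sum is over all such elements. Let $g$ have order $r$, let
  $\sigma$ have $a$ cycles of length $r$, and let $y$ be the support of
  $h$ on $U$, so that $1\leq y\leq u$. The fixed space of $g$ on $U^m$
  has dimension $au+(m-ar)(u-y)$. Removing the summand $U$, we find
  \begin{equation}\label{eq:suppalt}
    \supp(g)=a(r-1)u+(m-ar-1)y.
  \end{equation}
  Put $u_0=16C_1$.

  First let $u\geq u_0$. If $ar<m$, then \eqref{eq:suppalt} is at least
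  $ar+(m-ar-1)=m-1$. If $ar=m$, then it is at least $(m/2-1)u\geq m-1$.
  Also
  \[
  \rho=\frac{\log|G|}{\log|V|}\leq\frac{m+2u}{(m-1)u}\leq\frac4u,
  \]
  so $2C_1\rho\leq1/2$. By Theorem \ref{thm:count} and Lemma
  \ref{lem:tail},
  \[
  \Sigma\leq q^{-(c-1/2)(m-1)}\leq T^{-(m-1)/2}\leq\theta^{m/3}.
  \]

  Now let $u<u_0$. By \eqref{eq:suppalt},
  $\supp(g)\geq(m-a-1)y\geq m-a-1$. So the contribution to $\Sigma$ of
  a fixed $h\in R$ of prime order $r$ is at most
  \[
  T\sum_{0\leq a\leq m/r}\frac{m!}{(m-ar)!\,a!\,r^a}\,T^{-(m-a)}
  \leq T\,m!\,z^{-m}\exp\Big(\frac zT+\frac{z^r}{rT^{r-1}}\Big)
  \]
  for every $z>0$. Indeed, the sum on the left is $m!$ times the
  coefficient of $z^m$ in the exponential. Take $z=m^{1/r}T^{1-1/r}$.
  Then the argument of the exponential is at most $1+m/r$. Using
  $m!\leq em(m/e)^m$, we see that the contribution of $h$ is at most
  \[
  e^2mT\,\theta^{m(1-1/r)}\leq e^2mT\,\theta^{m/2}.
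  \]
  Since $|R|\leq T^{2u_0}$ and $T\leq m/\theta$, we obtain
  \[
  \Sigma\leq e^2m^{2u_0+2}\,\theta^{m/2-2u_0-1}.
  \]
  As $\theta<1/e$, this is at most $\theta^{m/3}$ for large $m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
  (1) The stabiliser $B_0$ of a non-zero tuple meets $GL(1,q^n)$
  trivially, so it is cyclic. Hence $\sum_{B\leq B_0}\mu(|B|)$ is $1$
  if $B_0=1$ and is $0$ otherwise. By Galois descent, a subgroup $B$ as
  in the statement fixes exactly $|V|^{c/|B|}-1$ non-zero tuples.
  Summing over the non-zero tuples gives the formula. The inequality is
  trivial for $c=1$. For $c\geq2$ it is Lemma \ref{lem:semilinear} with
  $K=\FF{q^n}$, where $d=1$ and $H=Z$.

  For the other parts we use the notation of Section \ref{sec:count}.
  As $G$ is not as in (1), we have $d\geq2$. Let $n_0$ be a
  sufficiently large absolute constant.

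  (2) Here $|H:Z|=O(1)$ by \eqref{eq:order}, so the first two terms in
  Lemma \ref{lem:semilinear} are $O(q^{-c})$. The third term vanishes
  unless $k\geq2$, and then
  $Q^{-(cd-1)/2}\leq q^{-(2c-1)}\leq q^{-c}$.

  (3) Since $m-1>\sqrt n$, this is Theorem \ref{thm:alt}.

  (4) Let $\beta=C_1\log_q|H:Z|/n$. By Theorem \ref{thm:generic} we
  have $2\beta\leq1$ and
  \[
  q^{2\beta\sqrt n}=|H:Z|^{2C_1/\sqrt n}=n^{O(1)}.
  \]
  Theorem \ref{thm:count} allows us to apply Lemma \ref{lem:tail} to
  the function $\nu$ on the non-identity elements of $H/Z$. All its
  values are at least $\sqrt n$ by Theorem \ref{thm:generic}, so
  \[
  d\sum_{1\neq gZ\in H/Z}q^{-c\,\nu(g)}\leq
  d\,q^{-(c-2\beta)\sqrt n}\leq n^{O(1)}q^{-c\sqrt n}.
  \]
  Furthermore, $|H:Z|\leq2^{n/8}$ and $Q^{-(cd-1)/2}\leq q^{-cn/4}$. So
  the other two terms in Lemma \ref{lem:semilinear} are
  $O(q^{-cn/8})=O(q^{-c\sqrt n})$.
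\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
  The error terms in parts (2), (3) and (4) of Theorem \ref{thm:main}
  tend to $0$ as $|V|\to\infty$. So does the one in part (1) if
  $c\geq2$.

  Let $G$ have alternating type $(m,u)$. Then $q\to\infty$, because
  $u<m<q$. If $n<n_0$, then $\lambda\to0$ and the claim follows from
  part (2). So it remains to estimate $Pb(c,M,V)$. If $cu\geq3$, then
  $1-Pb(c,M,V)\leq\binom m2/N\leq1/(2q)$. If $cu\leq2$, we may pass to
  a subsequence on which $\lambda$ is bounded or tends to infinity. In
  the first case $m/N\to0$, and both products in part (3) equal
  \[
  \exp\big(-\lambda+O(m/N+m^3/N^2)\big)=e^{-\lambda}+o(1),
  \]
  while $(m-1)(m-2)/(2N)=\lambda+o(1)$. In the second case
  $Pb(c,M,V)\leq(1+\lambda)e^{-\lambda/2}\to0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
  For $c=2$, the only exceptions in Corollary \ref{cor:limit} have
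  $u=1$ and $\lambda=m^2/(2q^2)<1/2$. This proves the bound for pairs.

  Let $c=3$ and $\ell=\log|V|=n\log q$. All four error terms in Theorem
  \ref{thm:main} are $o(1/\ell)$; for part (3), note that the error is
  at most $q^{-2m/3}$ and that $\ell\leq m^2\log q$. In part (3) we
  also have
  \[
  1-Pb(3,M,V)\leq\binom m2q^{-3u}\leq\frac1{2q^u}.
  \]
  As $\ell=(m-1)\log q^u\leq q^u\log q^u$, we get $q^u\geq\ell/\log\ell$
  for large $\ell$. This proves the bound for triples.

  Finally, let $q=p$, $m=p-1$ and $G=S_m$ acting on $D$. This group is
  coprime. For large $p$ it is primitive, since $A_m$ is irreducible
  on $D$ and has no proper subgroup of index less than $m$. The formula
  in part (3) gives $Pb(2,G,D)\to e^{-1/2}$ and
  $1-Pb(3,G,D)\sim1/(2p)$, while $\ell\sim p\log p$.
\end{proof}

\begin{rem}\label{rem:sharp}
  Let $m$ be large, let $p>m$, and let $G=S_m\times S_m$ act on
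  $V=D\otimes D$. A transposition in one factor has support
  $m-1=\sqrt n$, so $1-Pb(c,G,V)\geq q^{-c\sqrt n}$. The group $G$ is
  not of alternating type, as $u=m-1$. It is also primitive. Indeed,
  the orbits of either factor $A_m$ on a system of imprimitivity have
  length dividing $(m-1)^2$. The proper subgroups of $A_m$ of index at
  most $(m-1)^2$ have index $m$ or $\binom m2$ (see
  \cite[Theorem 5.2A]{DM}), and neither number divides $(m-1)^2$. So
  the irreducible group $A_m\times A_m$ stabilises every summand. Thus
  Theorem \ref{thm:main}(4) is best possible apart from the value of
  $C$.
\end{rem}

\section{Proof of Theorem \ref{thm:all}}
For $P\leq S_t$, let $f(P,N)$ be the probability that a uniformly random
colouring of $t$ points with $N$ colours is preserved by a non-identity
element of $P$. We pass from primitive to imprimitive groups by the
usual description of the regular orbits of a wreath product (compare
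\cite{Chan}).

\begin{lem}\label{lem:wreath}
  Let a finite group $A$ act on a finite set $\Omega$ with $N\geq1$
  regular orbits, and let $\varepsilon$ be the proportion of points
  outside these orbits. For $P\leq S_t$, the proportion of points of
  $\Omega^t$ with non-trivial stabiliser in $A\wr P$ is at most
  $t\varepsilon+f(P,N)$.
\end{lem}
\begin{proof}
  With probability at least $1-t\varepsilon$, all $t$ coordinates lie
  in regular orbits. Conditionally on this, their orbits form a
  uniformly random colouring with $N$ colours. If no non-identity
  element of $P$ preserves this colouring, then the stabiliser is
  trivial.
\end{proof}

Put $\psi(t,N)=t\min(t,p)/N$ if $p$ is odd, and $\psi(t,N)=t/N^2$ if
$p=2$.

\begin{lem}\label{lem:colour}
  There is an absolute constant $C_2$ such that
  $f(P,N)\leq C_2\psi(t,N)$ for every transitive group $P\leq S_t$ of
  order prime to $p$.
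\end{lem}
\begin{proof}
  We first show that $f(P,N)\leq C_3\psi(t,N)$ for primitive $P$ with
  $t>1$, where $C_3$ is an absolute constant. A permutation with $t-j$
  cycles preserves a random colouring with probability $N^{-j}$.

  Let $p$ be odd. We may assume that $N\geq2t$. If $P\geq A_t$, then
  $t\leq p$ and $f(P,N)\leq\binom t2/N\leq\psi(t,N)$. Otherwise
  $t\geq5$. In this case $|P|<50t^{\sqrt t}$ by A.~Mar\'oti
  \cite[Corollary 1.1]{Maroti}, and every non-identity element of $P$
  moves at least $2(\sqrt t-1)$ points by M.~W.~Liebeck and J.~Saxl
  \cite[Corollary 3]{LiSa}. Hence $j\geq\sqrt t-1$ for these elements,
  and
  \[
  f(P,N)\leq50t^{\sqrt t}N^{1-\sqrt t}
  \leq\frac{50t^2\,2^{2-\sqrt t}}{N}=O(1/N).
  \]

  Let $p=2$. We may assume that $N\geq2$. By the Feit--Thompson theorem
  $P$ is solvable, so it is an affine group over a field of odd order.
  Thus $|P|\leq t^{1+\log_2t}$. A non-identity element of $P$ fixes at
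  most $t/3$ points, and its other cycles have length at least $3$. So
  $j\geq\max(2,4t/9)$, and
  $f(P,N)\leq|P|\,2^{2-4t/9}N^{-2}=O(N^{-2})$.

  Now choose $C_2\geq2C_3$ sufficiently large, and use induction on
  $t$. We may assume that $t>1$ and $C_2\psi(t,N)<1$. Taking minimal
  blocks of size $b>1$, where possibly $b=t$, we embed $P$ in
  $P_1\wr P_2$. Here $P_1$ is primitive of degree $b$, $P_2$ is
  transitive of degree $t/b$, and both have order prime to $p$. We have
  $f(P_1,N)\leq C_3\psi(b,N)\leq1/2$.

  We also have $2|P_1|\leq N^{b-1}$. For odd $p$ this follows from
  $N\geq2b$ and $|P_1|\leq b^{b-1}$. For $p=2$ it follows from
  $N>\sqrt{C_2}$ and $|P_1|\leq b^{1+\log_2b}$. Therefore the number
  $N'$ of regular orbits of $P_1$ on the colourings of a block
  satisfies $N'\geq N^b/(2|P_1|)\geq N$. By Lemma \ref{lem:wreath} and
  induction,
  \[
  f(P,N)\leq\frac tb\,C_3\psi(b,N)+C_2\psi(t/b,N')
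  \leq\Big(C_3+\frac{C_2}2\Big)\psi(t,N)\leq C_2\psi(t,N).\qedhere
  \]
\end{proof}

\begin{lem}\label{lem:primPhi}
  If $G\leq GL(V)$ is coprime and primitive and $c\geq2$, then
  \[
  1-Pb(c,G,V)=O(\Phi(n,q,c))\quad\text{and}\quad
  |G|=O(q^{1-c}|V|^c).
  \]
\end{lem}
\begin{proof}
  We may assume that $G\neq1$. If $q=2$, then $\msupp(G)\geq2$, since
  the elements of support $1$ are involutions. As $\rho\leq2$, Theorem
  \ref{thm:noncoprime} gives $1-Pb(c,G,V)=O(4^{-c})$.

  Let $q>2$, and consider the cases of Theorem \ref{thm:main}. In cases
  (2) and (4) we have $1-Pb(c,G,V)=O(q^{-c})$. In case (3), $p$ is odd,
  $m\leq\min(n+1,p)$ and $1-Pb(c,G,V)\leq m^2q^{-c}$. In case (1) we
  use Lemma \ref{lem:semilinear} with $d=1$. Each prime $r$ occurring
  there divides $n$ and differs from $p$, and its term is at most
  $q^{-(r-1)(c-1)}$. So $1-Pb(c,G,V)$ is at most $(2n+1)q^{1-c}$ for
  odd $p$, and at most $(2n+1)q^{-c}$ for $p=2$. This proves the first
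  claim.

  The second claim is clear if $n=1$. If $n\geq2$, then
  $1+c(n-1)\geq3n/2$, so it suffices to show that $|G|=O(|V|^{3/2})$.
  In case (1) we have $|G|\leq n|V|$, and in case (3) we have
  $|G|\leq q^{m+2u}\leq|V|^{3/2}$. In cases (2) and (4), $G$ has a
  regular orbit once $|V|$ is large, and then $|G|\leq|V|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
  We prove the lower bound for all $n\geq1$. By Maschke's theorem, $V$
  is a direct sum of irreducible $G$-modules. A tuple is a base for $G$
  if its projection to each summand is a base for the group induced
  there. Since $\Phi$ is superadditive in $n$, we may assume that $G$
  is irreducible.

  Choose a decomposition $V=W_1\oplus\cdots\oplus W_t$ preserved by $G$
  with $t$ maximal, and let $W=W_1$. Then $G\leq G_1\wr P$, where
  $G_1\leq GL(W)$ is coprime and primitive, and $P\leq S_t$ is
  transitive of order prime to $p$. Let $\varepsilon=1-Pb(c,G_1,W)$. By
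  Lemma \ref{lem:primPhi},
  \[
  t\varepsilon=O(t\,\Phi(n/t,q,c))=O(\Phi(n,q,c)).
  \]
  In particular, we may assume that $\varepsilon\leq1/2$. The number of
  regular orbits of $G_1$ on $W^c$ is $N=(1-\varepsilon)|W|^c/|G_1|$,
  so the same lemma gives $1/N=O(q^{1-c})$. Hence
  $\psi(t,N)=O(\Phi(n,q,c))$; for $p=2$ we use here that
  $q^{2-2c}\leq q^{-c}$ and $2^{2-2c}=4\cdot4^{-c}$. The lower bound
  now follows from Lemmas \ref{lem:wreath} and \ref{lem:colour}, with
  $\Omega=W^c$.

  For the upper bound we give examples. If $q>2$ is even, the group of
  diagonal matrices has $Pb=(1-q^{-c})^n$, as in \cite{DHP}. If $q=2$,
  a direct product of $\lfloor n/2\rfloor\geq n/3$ copies of
  $GL(1,4)\leq GL(2,2)$ has $Pb=(1-4^{-c})^{\lfloor n/2\rfloor}$.

  Let $q$ be odd and $b=\min(n,p-1)$. Let $G$ be the direct product of
  $\lfloor n/b\rfloor$ copies of the monomial group
  $\FF q^\times\wr S_b$, acting on disjoint sets of coordinates. View a
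  $c$-tuple as an $n\times c$ matrix. If it is a base, then the $b$
  rows belonging to each factor are non-zero and pairwise
  non-proportional. There are at most $\frac32q^{c-1}$ one-dimensional
  subspaces in $\FF q^c$, so
  \[
  Pb(c,G,V)\leq\exp\Big(-\frac23\Big\lfloor\frac nb\Big\rfloor
  \binom b2q^{1-c}\Big).
  \]
  Since $\lfloor n/b\rfloor\binom b2\geq n(b-1)/4\geq n\min(n,p)/12$,
  the right-hand side is at most $e^{-\Phi(n,q,c)/18}$.
\end{proof}

\end{document}
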